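\documentclass[12pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\bZ}{\mathbb{Z}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\holim}{holim}

\begin{document}

\title[Tensor Algebras of Piecewise Conjugate Systems]{Tensor Algebras of Piecewise Conjugate Systems:\\ {\small From Taylor Differences to Todd Denominators}}
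\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\sigma=(\sigma_1,\dots,\sigma_n)$ be a list of continuous self-maps of a compact Hausdorff space $X$, and let $\cA(X,\sigma)$ be its tensor algebra. Davidson and Katsoulis proved that systems with isomorphic tensor algebras are piecewise conjugate, and they conjectured the converse. We show that the conjecture fails for four maps on a two-dimensional space, and we find the sharp correction in every dimension. Write $N\sigma$ for the system in which each map is listed $N$ times. Then piecewise conjugacy is a complete isomorphism invariant for the algebras $\cA(X,N\sigma)$ with $\dim X\le d$ if and only if $N$ is divisible by $\prod_p p^{\lfloor d/(2p-2)\rfloor}$, the product being over all primes. The passage from algebra to topology is made by the Taylor difference of the matricial map that an isomorphism induces on representations.
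\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The aim of this paper is to decide whether the tensor algebra of a multivariable dynamical system is determined by the local behavior of the system. Two subjects meet in the answer: the classification program of Davidson and Katsoulis \cite{DK11} and topological $K$-theory. One step is phrased in terms of the matricial function theory that Muhly and Solel \cite{MS13} built on the work of Joseph Taylor \cite{Tay72}. We first describe the problem and our results, and then explain the part each subject plays.

Suppose that $X$ is a compact Hausdorff space and that $\sigma=(\sigma_1,\dots,\sigma_n)$ is a list of continuous maps of $X$ into itself. We call $(X,\sigma)$ a \emph{system}. Its \emph{tensor algebra} $\cA(X,\sigma)$ is the universal unital operator algebra generated by a unital copy of the $C^*$-algebra $C(X)$ and a row contraction $(s_1,\dots,s_n)$ subject to
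\begin{equation}\label{eq:cov}
fs_j=s_j(f\circ\sigma_j),\qquad f\in C(X),\ 1\le j\le n.
\end{equation}
It is the tensor algebra, in the sense of \cite{MS98}, of the $C^*$-correspondence $C(X)^n$ with left action $f\mapsto\operatorname{diag}(f\circ\sigma_j)$. If $X$ is a point, it is Popescu's noncommutative disc algebra. If $n=1$, it is a semicrossed product. In that case a line of work begun by Arveson \cite{Arv67} and continued in \cite{Pet84,HH88,Pow92} ended with the theorem that two such algebras are isomorphic exactly when the maps are conjugate \cite{DK08}. For $n\ge2$ the algebra does not remember which map is which, and Davidson and Katsoulis were led to the following notion.

\begin{defn}\label{def:pc}
Two systems $(X,\sigma)$ and $(Y,\tau)$ of $n$ maps are \emph{piecewise conjugate} if there are a homeomorphism $\gamma:Y\to X$ and an open cover $\{O_\alpha\}$ of $Y$, indexed by the symmetric group $\fS_n$, such that $\gamma\tau_i=\sigma_{\alpha(i)}\gamma$ on $O_\alpha$ for all $i$. Equivalently, at each point of $Y$ the germs of the maps $\gamma\tau_i$ and those of the maps $\sigma_j\gamma$ form the same list, up to order.
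\end{defn}

In \cite[Chapter 3]{DK11} they proved that systems with isomorphic tensor algebras are piecewise conjugate. They proved the converse, with a completely isometric isomorphism, in several cases, among them $n\le3$ and $\dim X\le1$, and they conjectured that it holds for all systems on paracompact spaces. They also showed that it would follow from a conjecture about maps of a simplex into the unitary group, which we recall in Section \ref{sec:prelim}.

Later work has clarified what is at stake. Isometric isomorphism of these algebras amounts to unitary equivalence of the correspondences; see Kakariadis and Katsoulis \cite{KK14} and, for completely isometric isomorphisms over arbitrary unital $C^*$-algebras, Katsoulis and Ramsey \cite{KR22}. The analogous questions for topological graphs are studied by Davidson and Roydor \cite{DR11} and by Frausino, Ng and Sims \cite{FNS}. What remains is a passage from local to global: must correspondences that agree locally be equivalent? For systems, both are free as right modules, so their underlying vector bundles cannot tell them apart. Nevertheless, the answer is no.

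\begin{thm}\label{thm:four}
There are piecewise conjugate systems $(X,\sigma)$ and $(X,\tau)$, each consisting of four maps on a compact metrizable space of dimension two, such that $\cA(X,\sigma)$ and $\cA(X,\tau)$ are not isomorphic as algebras.
\end{thm}

Our main theorem measures the failure. For a positive integer $N$, let $N\sigma$ be the list of $nN$ maps in which each $\sigma_j$ is repeated $N$ times. The description by germs shows that $N\sigma$ and $N\tau$ are piecewise conjugate if and only if $\sigma$ and $\tau$ are. So $\cA(X,N\sigma)$ always determines $(X,\sigma)$ up to piecewise conjugacy. Put
\[
m_d=\prod_{p\text{ prime}}p^{\lfloor d/(2p-2)\rfloor}.
\]
Thus $m_{2k}=m_{2k+1}$, and for $k=0,1,2,3,4$ the values are $1,2,12,24,720$. These are the denominators of the Todd polynomials, and they appear in Adams' integrality theorem for the Chern character \cite{Ada61}.

\begin{thm}\label{thm:main}
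For integers $d\ge0$ and $N\ge1$, the following are equivalent.
\begin{enumerate}
\item $N$ is divisible by $m_d$.
\item Whenever $(X,\sigma)$ and $(Y,\tau)$ are piecewise conjugate and $\dim X\le d$, the algebras $\cA(X,N\sigma)$ and $\cA(Y,N\tau)$ are completely isometrically isomorphic.
\item Whenever $(X,\sigma)$ and $(Y,\tau)$ are piecewise conjugate and $\dim X\le d$, the algebras $\cA(X,N\sigma)$ and $\cA(Y,N\tau)$ are isomorphic.
\end{enumerate}
For systems of $n$ maps, the conclusion of \textup{(2)} holds with no restriction on $\dim X$ whenever $m_{n-1}$ divides $N$.
\end{thm}

Some comments are in order. First, by the positive results of \cite{DK11}, neither the number of maps nor the dimension in Theorem \ref{thm:four} can be lowered. Second, piecewise conjugacy \emph{is} classified by a tensor algebra after all: two systems of $n$ maps are piecewise conjugate if and only if $\cA(X,m_{n-1}\sigma)\cong\cA(Y,m_{n-1}\tau)$. Third, no single multiplicity serves for all systems, since every prime divides some $m_d$. Finally, the case $n=4$ of the conjecture is asserted in the thesis \cite{Ram09}. That assertion is incompatible with Theorem \ref{thm:four}. We have not traced the discrepancy, but we have kept the argument for four maps elementary, so that it can be checked by hand.

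One step of our argument parallels an idea from \cite{MS13}. A homomorphism between algebras of this type gives a map between their representations that respects direct sums and intertwiners. Such a \emph{matricial map} carries upper triangular points to upper triangular points, and the off-diagonal corner, its Taylor difference, is linear and comes from a bimodule map between the correspondences \cite[Theorem 4.9, Lemma 5.2 and Corollary 6.5]{MS13}. The setting there is that of $W^*$-algebras, where topology is invisible. Over $C(X)$ the Taylor difference must also vary continuously with the point, while splitting into blocks wherever the maps separate. We show that these two demands can conflict. Determinants of the blocks detect the conflict for four maps, and $K$-theory accounts for it in general.

Section \ref{sec:prelim} fixes notation and recalls the problem on the simplex. Section \ref{sec:taylor} constructs the Taylor difference of an isomorphism. In Section \ref{sec:universal} we use it to show that the problem on the simplex is equivalent to the classification problem. Theorem \ref{thm:four} is proved in Section \ref{sec:four} and Theorem \ref{thm:main} in Section \ref{sec:mult}.

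\section{Preliminaries}\label{sec:prelim}

Throughout, dimension means covering dimension and $[n]=\{1,\dots,n\}$. An isomorphism is a bijective homomorphism of complex algebras. We shall use the theorem of Davidson and Katsoulis that every isomorphism between tensor algebras of systems is bounded \cite[Chapter 3]{DK11}. By \eqref{eq:cov}, the finite sums $\sum_w s_wf_w$, where $w$ runs over words in $[n]$ and $f_w\in C(X)$, form a dense subalgebra of $\cA(X,\sigma)$.

A list $\mathbf x=(x_1,\dots,x_k)$ of points of $X$ gives a diagonal representation of $C(X)$ on $\mathbb C^k$. Its completely contractive extensions $\mathbf x\times\fz$ to $\cA(X,\sigma)$ are parametrized by the row contractions $\fz=(Z_1,\dots,Z_n)$ of $k\times k$ matrices such that $(Z_j)_{ab}=0$ unless $\sigma_j(x_b)=x_a$. These closed balls form a matricial family of sets in the terminology of \cite{MS13}. We need only $k=1$ and $k=2$.

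For $k=1$ we obtain all the characters. Those lying over $x$ are the $x\times\fz$, with $\fz$ in the closed unit ball of $\mathbb C^{\{j\mid\sigma_j(x)=x\}}$. For $a\in\cA(X,\sigma)$, the function $\fz\mapsto(x\times\fz)(a)$ is a uniform limit of polynomials on this ball.

For $k=2$, take $\mathbf x=(\sigma_j(x),x)$, let $Z_j$ be the matrix unit $e_{12}$, and let the other $Z_i$ vanish. The resulting representation has the form
\begin{equation}\label{eq:tri}
a\longmapsto\begin{bmatrix}\Delta_0a(\sigma_j(x))&\Delta_ja(x)\\0&\Delta_0a(x)\end{bmatrix},
\end{equation}
where $\Delta_0a(x)=(x\times0)(a)$. If $a=\sum s_wf_w$, then $\Delta_0a=f_\emptyset$ and $\Delta_ja=f_j$. By density, $\Delta_0,\dots,\Delta_n$ are contractions from $\cA(X,\sigma)$ to $C(X)$. The first is a homomorphism, and for $j\ge1$,
\begin{equation}\label{eq:leibniz}
\Delta_j(ab)=((\Delta_0a)\circ\sigma_j)\,\Delta_jb+(\Delta_ja)\,\Delta_0b.
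\end{equation}

\begin{defn}
Let $(X,\sigma)$ and $(Y,\tau)$ be systems and let $\gamma:Y\to X$ be a homeomorphism. A continuous matrix function $w=(w_{ij})$ on $Y$, with rows indexed by the $\tau_i$ and columns by the $\sigma_j$, is an \emph{intertwiner over $\gamma$} if $w_{ij}(y)\ne0$ implies $\gamma\tau_i(y)=\sigma_j\gamma(y)$.
\end{defn}

The next lemma is well known. It underlies the positive results of \cite{DK11}.

\begin{lem}\label{lem:unitary}
If there is a unitary-valued intertwiner $u$, then the systems are piecewise conjugate and their tensor algebras are completely isometrically isomorphic.
\end{lem}

\begin{proof}
Identify $Y$ with $X$ through $\gamma$. The open sets $O_\alpha=\{x\mid\prod_iu_{i\alpha(i)}(x)\ne0\}$ cover $X$ because $\det u$ has no zeros. This proves the first assertion. If $t_1,\dots,t_n$ are the generators of $\cA(X,\tau)$, then the elements $\sum_it_iu_{ij}$ form a row contraction satisfying \eqref{eq:cov}. So there is a completely contractive homomorphism that fixes $C(X)$ and sends $s_j$ to $\sum_it_iu_{ij}$. The same construction with $u^*$ gives its inverse.
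\end{proof}

Let $\Pi_n$ be the simplex of probability vectors $x=(x_\alpha)_{\alpha\in\fS_n}$. We identify its closed faces with the nonempty subsets $\Sigma$ of $\fS_n$, and we write $\Pi_n^{(d)}$ for its $d$-skeleton, with $\Pi_n^{(\infty)}=\Pi_n$.

Consider $2n$ symbols, the \emph{rows} $r_1,\dots,r_n$ and the \emph{columns} $c_1,\dots,c_n$. A partition $\cP$ of these symbols is \emph{balanced} if each block contains as many rows as columns. For such a partition, let $\cU_N(\cP)$ be the space of unitary $n\times n$ matrices over $M_N(\mathbb C)$ whose $(i,j)$ entry vanishes unless $r_i$ and $c_j$ lie in the same block. It is homeomorphic to a product of unitary groups $U(b)$, one for each block, with every $b\ge N$. It grows as $\cP$ becomes coarser.

A face $\Sigma$ determines a balanced partition $\cP_\Sigma$, whose blocks are the components of the graph with edges $\{r_i,c_{\alpha(i)}\}$, $i\in[n]$, $\alpha\in\Sigma$. We abbreviate $\cU_N(\cP_\Sigma)$ to $\cU_N(\Sigma)$.

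\begin{defn}
A continuous map $u:\Pi_n^{(d)}\to U(nN)$ is \emph{admissible of multiplicity $N$} if $u(x)\in\cU_N(\supp x)$ for all $x$ or, equivalently, if $u$ carries each face $\Sigma$ of $\Pi_n^{(d)}$ into $\cU_N(\Sigma)$.
\end{defn}

\begin{example}
The simplex $\Pi_2$ is an interval. An admissible map of multiplicity one is a path in $U(2)$ from a diagonal matrix to an antidiagonal one. It allows the two maps of a system to exchange names across a region where they coincide. Davidson and Katsoulis constructed an admissible map of multiplicity one on $\Pi_3$, with the permutation matrices at the vertices, and conjectured that there is one on every $\Pi_n$.
\end{example}

The following is their reduction, with the dimension and the multiplicity recorded.

\begin{lem}\label{lem:pullback}
Suppose that $\Pi_n^{(d)}$ carries an admissible map $u$ of multiplicity $N$, where $0\le d\le\infty$. Let $Y$ be a compact Hausdorff space with $\dim Y\le d$.
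\begin{enumerate}
\item For every open cover $\{O_\alpha\}_{\alpha\in\fS_n}$ of $Y$ there is a continuous $v:Y\to U(nN)$ such that $v(y)\in\cU_N(\{\alpha\mid y\in O_\alpha\})$ for all $y$.
\item If $(X,\sigma)$ and $(Y,\tau)$ are piecewise conjugate systems of $n$ maps, then $\cA(X,N\sigma)$ and $\cA(Y,N\tau)$ are completely isometrically isomorphic.
\end{enumerate}
\end{lem}

\begin{proof}
Shrink the cover so that no point lies in more than $d+1$ of its sets. A subordinate partition of unity is then a map $h:Y\to\Pi_n^{(d)}$ with $\supp h(y)\subseteq\{\alpha\mid y\in O_\alpha\}$, and $v=u\circ h$ proves (1). Now take the cover in Definition \ref{def:pc}. Label $r_i$ by $\gamma\tau_i(y)$ and $c_j$ by $\sigma_j\gamma(y)$. If $y\in O_\alpha$, the two ends of each edge $\{r_i,c_{\alpha(i)}\}$ have the same label. Hence $v$ is a unitary intertwiner for $N\sigma$ and $N\tau$, and Lemma \ref{lem:unitary} applies.
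\end{proof}

\section{Matricial Maps and Taylor Differences}\label{sec:taylor}

Let $\Phi:\cA(X,\sigma)\to\cA(Y,\tau)$ be an isomorphism. Composition with $\Phi$ respects direct sums and intertwiners of representations. As in \cite{MS13}, we evaluate it at the triangular points \eqref{eq:tri} and read off the corner. Two things need attention. A representation composed with $\Phi$ need not be diagonal on $C(X)$, so it must be corrected by a similarity. And the corrected corner must be continuous, even where the two points on the diagonal come together.

Triangular representations are also the tool with which piecewise conjugacy is derived in \cite{DK11}. For isometric isomorphisms, see \cite{KK14,KR22} for the conclusion below, and \cite{MS00} for an antecedent.

\begin{prop}\label{prop:taylor}
If $\cA(X,\sigma)$ and $\cA(Y,\tau)$ are isomorphic, then there is a unitary intertwiner over some homeomorphism $\gamma:Y\to X$.
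\end{prop}

\begin{proof}
Write $s_1,\dots,s_n$ and $t_1,\dots,t_{n'}$ for the generators. Below, $\Delta_0,\dots,\Delta_{n'}$ refer to $\cA(Y,\tau)$.

Fix $y\in Y$ and a real $f\in C(X)$. The number $(y\times\fz)(\Phi(f))$ is a value of $f$, so it is real. It is also a uniform limit of polynomials in $\fz$, so it does not depend on $\fz$. Thus all the characters $(y\times\fz)\circ\Phi$ lie over one point $\gamma(y)\in X$. Since $f\circ\gamma=\Delta_0\Phi(f)$, the map $\gamma$ is continuous, and the same argument for $\Phi^{-1}$ gives a continuous inverse. We identify $Y$ with $X$ through $\gamma$. Then $e=\Delta_0\circ\Phi$ is a homomorphism from $\cA(X,\sigma)$ to $C(X)$ that fixes $C(X)$.

Fix $i\ge1$ and $x\in X$, and put $x'=\tau_i(x)$. By \eqref{eq:leibniz}, the functional $\partial(f)=\Delta_i\Phi(f)(x)$ on $C(X)$ satisfies
\[
\partial(fg)=f(x')\partial(g)+\partial(f)g(x).
\]
If $x'=x$, then $\partial$ is a point derivation of $C(X)$ and so vanishes; we put $\mu_i(x)=0$. If $x'\ne x$, the equation $\partial(fg)=\partial(gf)$ shows that there is a unique scalar $\mu_i(x)$ with
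\[
\partial(f)=\mu_i(x)\bigl(f(x')-f(x)\bigr),\qquad f\in C(X).
\]
Choosing $f$ of norm one with $f(x')=1$ and $f(x)=0$, we see that $|\mu_i(x)|\le\|\Phi\|$, and that near $x$ the function $\mu_i$ is a quotient of continuous functions. So $\mu_i$ is bounded, and it is continuous off the fixed point set of $\tau_i$.

Compose the representation \eqref{eq:tri} of $\cA(X,\tau)$ with $\Phi$, and conjugate by $\left[\begin{smallmatrix}1&\mu_i(x)\\0&1\end{smallmatrix}\right]$. The corner of the result is the value at $x$ of
\[
D_ia=\Delta_i\Phi(a)-\mu_i\cdot\bigl(e(a)\circ\tau_i-e(a)\bigr).
\]
The function in parentheses is continuous and vanishes at the fixed points of $\tau_i$. Hence $D_ia$ is continuous on all of $X$. Moreover, $D_i$ is bounded, it vanishes on $C(X)$, and
\begin{equation}\label{eq:D}
D_i(ab)=(e(a)\circ\tau_i)\,D_ib+(D_ia)\,e(b).
\end{equation}
The \emph{Taylor difference} of $\Phi$ is the continuous matrix function $w_{ij}=D_is_j$. Applying $D_i$ to \eqref{eq:cov} gives $(f\circ\tau_i)w_{ij}=w_{ij}(f\circ\sigma_j)$ for all $f$. So $w$ is a bimodule map, that is, an intertwiner.

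We claim that the rows of $w(x)$ are linearly independent. Rows with different values of $\tau_i(x)$ have disjoint supports. It therefore suffices to consider a relation $\sum_i\lambda_iw_{ij}(x)=0$, $j\in[n]$, in which $\tau_i(x)$ is the same for all $i$ with $\lambda_i\ne0$. By \eqref{eq:D}, the kernel of the functional $a\mapsto\sum_i\lambda_iD_ia(x)$ is then a closed subalgebra. It contains $C(X)$ and every $s_j$, so the functional is zero. But its value at $\Phi^{-1}(t_k)$ is $\lambda_k$. This proves the claim.

Thus $n'\le n$. By symmetry $n'=n$, and $w(x)$ is invertible. It is a direct sum of blocks, one for each point of the form $\tau_i(x)$, and the unitary $w(w^*w)^{-1/2}$ has the same block form at $x$. This unitary is the required intertwiner.
\end{proof}

\section{A Universal Pair of Systems}\label{sec:universal}

Lemma \ref{lem:pullback} has a converse, and for each $n$ and $d$ one pair of systems tests all multiplicities. The only difficulty is that the homeomorphism in Proposition \ref{prop:taylor} is not under our control. We remove this freedom by marking a dense set of points.

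\begin{thm}\label{thm:universal}
Let $n\ge2$ and $1\le d<\infty$. There are piecewise conjugate systems $(X,\sigma)$ and $(X,\tau)$ of $n$ maps, on a compact metrizable space with $\dim X=\dim\Pi_n^{(d)}$, such that for every $N$ the algebras $\cA(X,N\sigma)$ and $\cA(X,N\tau)$ are isomorphic if and only if $\Pi_n^{(d)}$ carries an admissible map of multiplicity $N$.
\end{thm}

\begin{proof}
Put $K=\Pi_n^{(d)}$ and $\varepsilon=1/(2\cdot n!)$. For $x\in K$, $\alpha\in\fS_n$ and $i\in[n]$, join $r_i$ to $c_{\alpha(i)}$ by an edge of length $\max(0,1-x_\alpha/\varepsilon)$. Let $\delta_x$ be the resulting path pseudometric on the $2n$ symbols. It depends continuously on $x$. For each symbol $\omega$ define an embedding
\[
h_\omega:K\to K\times\mathbb R^{2n},\qquad h_\omega(x)=(x,\delta_x(\omega,\cdot)).
\]
Then $h_\omega(x)=h_{\omega'}(x)$ if and only if $\delta_x(\omega,\omega')=0$. Consequently:
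\begin{enumerate}
\item[(i)] if $x_\alpha>\varepsilon$, then $h_{r_i}(x)=h_{c_{\alpha(i)}}(x)$ for all $i$;
\item[(ii)] if $h_{r_i}(x)=h_{c_j}(x)$, then $r_i$ and $c_j$ lie in the same block of $\cP_{\supp x}$.
\end{enumerate}

Let $\widetilde K=\bigcup_\omega h_\omega(K)$ and $X_0=K\sqcup\widetilde K$. This space has no isolated points. Choose a dense sequence $x_1,x_2,\dots$ of distinct points of $X_0$, and let $y_1,y_2,\dots$ be the sequence $x_1,x_2,x_2,x_3,x_3,x_3,\dots$, in which $x_k$ occurs $k$ times. Put
\[
T=(X_0\times\{0\})\cup\{(y_l,1/l)\mid l\ge1\}\subseteq X_0\times[0,1],\qquad X=X_0\sqcup T,
\]
and let $P:T\to X_0$ be the projection. The space $X$ is compact and metrizable. It is a union of finitely many copies of $K$ and countably many points, so $\dim X=\dim K$ by the countable sum theorem.

On $K$ put $\tau_i=h_{r_i}$ and $\sigma_j=h_{c_j}$. On $\widetilde K$ let all $2n$ maps be the projection onto $K$, and on $T$ let all of them be $P$. The sets $\{x_\alpha>\varepsilon\}$ cover $K$, so by (i) the two systems are piecewise conjugate. If an admissible map exists, the algebras are isomorphic by Lemma \ref{lem:pullback}.

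Suppose, conversely, that the algebras are isomorphic. Proposition \ref{prop:taylor} gives a unitary intertwiner $u$ for $N\sigma$ and $N\tau$ over a homeomorphism $\gamma$ of $X$. This homeomorphism permutes the isolated points of $X$, which are the $(y_l,1/l)$. At such a point all the maps agree with $P$ and $u$ is not zero, so $\gamma P=P\gamma$ on the isolated points. Hence $x_k$ and $\gamma(x_k)$ have the same number of isolated preimages under $P$. Since $x_k$ is the only point with exactly $k$ of them, $\gamma(x_k)=x_k$. Thus $\gamma$ is the identity on $X_0$, and by (ii) the restriction of $u$ to $K$ is admissible.
\end{proof}

\section{Classification without Multiplicities}\label{sec:four}

By Theorem \ref{thm:universal}, Theorem \ref{thm:four} follows from the case $N=1$ of the next result. The proof uses only the existence of logarithms on simply connected complexes. Its last step is a parity count on $\fS_3$, like the classical one showing that no change of signs converts a $3\times3$ permanent into a determinant \cite{Sze13}.

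\begin{thm}\label{thm:parity}
If $N$ is odd, then $\Pi_4^{(2)}$ carries no admissible map of multiplicity $N$.
\end{thm}

\begin{proof}
Suppose that $u$ is such a map. For a nonempty $\Sigma\subseteq\fS_4$, let $K(\Sigma)$ be the $2$-skeleton of the face $\Sigma$. It is connected and simply connected. For nonempty $A,B\subseteq[4]$ of the same size, put $\Sigma_{A,B}=\{\alpha\mid\alpha(A)=B\}$. On $K(\Sigma_{A,B})$ the matrix $u$ is the direct sum of its $A\times B$ and $A^c\times B^c$ submatrices, so these are unitary. Choose continuous real functions $\varphi_{A,B}$ on $K(\Sigma_{A,B})$ with
\[
\det\,(u_{ij})_{i\in A,\,j\in B}=\exp(\pi\sqrt{-1}\,\varphi_{A,B}).
\]
We write $\varphi_{i,j}$ when $A=\{i\}$ and $B=\{j\}$.

Fix $A$ and $\alpha$. On $K(\{\beta\mid\beta|_A=\alpha|_A\})$, the determinant of the $A\times\alpha(A)$ submatrix is $\pm\prod_{i\in A}\det u_{i\alpha(i)}$. So on this connected complex the function
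\[
\varphi_{A,\alpha(A)}-\sum_{i\in A}\varphi_{i,\alpha(i)}
\]
is integer-valued, and hence constant. Call its value $\nu_A(\alpha)$. By construction, $\nu_A(\alpha)$ depends only on $\alpha|_A$. Put $\nu=\nu_{[4]}$. At the vertex $\alpha$ we have $\det u=(\sgn\alpha)^N\prod_i\det u_{i\alpha(i)}$, and $N$ is odd, so
\begin{equation}\label{eq:parity}
(-1)^{\nu(\alpha)}=\sgn\alpha.
\end{equation}

Now let $|A|=|B|=2$. The function $\varphi_{[4],[4]}-\varphi_{A,B}-\varphi_{A^c,B^c}$ is integer-valued on $K(\Sigma_{A,B})$, so it is a constant $C$. Evaluating at the vertices, we find that
\[
\nu(\alpha)=\nu_A(\alpha)+\nu_{A^c}(\alpha)+C,\qquad\alpha\in\Sigma_{A,B}.
\]
Composing $\alpha$ with the transposition of $A^c$ changes its sign and does not change $\nu_A(\alpha)$. The same is true with $A$ and $A^c$ interchanged. Therefore
\begin{equation}\label{eq:square}
\sum_{\alpha\in\Sigma_{A,B}}(\sgn\alpha)\,\nu(\alpha)=0.
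\end{equation}

If we fix $A$ and sum \eqref{eq:square} over the six sets $B$, we obtain $\sum_{\alpha\in\fS_4}(\sgn\alpha)\nu(\alpha)=0$. Next, sum \eqref{eq:square} over the nine pairs with $1\in A$ and $1\in B$. A permutation that fixes $1$ is counted three times. Any other permutation $\alpha$ is counted once, namely for $A=\{1,\alpha^{-1}(1)\}$. Subtracting the first sum from the second gives
\[
2\sum_{\alpha(1)=1}(\sgn\alpha)\,\nu(\alpha)=0.
\]
By \eqref{eq:parity}, three of the six terms in this sum are even and three are odd. This is a contradiction.
\end{proof}

\begin{cor}
Piecewise conjugacy is a complete isomorphism invariant for the tensor algebras of systems of $n$ maps on spaces of dimension at most $d$ if and only if $n\le3$ or $d\le1$. The simplex conjecture of Davidson and Katsoulis is false for every $n\ge4$.
\end{cor}

\begin{proof}
The positive cases are in \cite{DK11}. If $n\ge4$, an admissible map on $\Pi_n^{(2)}$ restricts on the face $\fS_4\subseteq\fS_n$ to a map whose upper left $4\times4$ corner is admissible. Now apply Theorems \ref{thm:parity} and \ref{thm:universal}.
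\end{proof}

\section{Classification with Multiplicities}\label{sec:mult}

The obstruction just found disappears when $N$ is even. In this section we determine the multiplicities for which all obstructions disappear. Our goal is the following theorem.

\begin{thm}\label{thm:simplex}
Let $d\ge0$ and $N\ge1$.
\begin{enumerate}
\item If $m_d$ divides $N$, then $\Pi_n^{(d)}$ carries an admissible map of multiplicity $N$ for every $n$, and so does the whole simplex $\Pi_{d+1}$.
\item If $\Pi_n^{(d)}$ carries an admissible map of multiplicity $N$ for every $n$, then $m_d$ divides $N$.
\end{enumerate}
\end{thm}

The idea behind (1) is that the rows and the columns define classes in every homology theory. In ordinary homology the two classes agree, because the partitions are balanced. An admissible map exists if they agree in $K$-theory, and $m_d$ is the cost of passing from the first theory to the second. We need four standard facts. We write $ku$ for the connective complex $K$-theory spectrum, $H\bZ$ for the integral Eilenberg--Mac\,Lane spectrum, and $Q[0,d]$ for the $d$th Postnikov truncation of a connective spectrum $Q$.

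\smallskip
(H1) \cite[Chapter XI]{BK72} Let $\Lambda$ be a finite poset with order complex $|\Lambda|$. The homotopy limit of a diagram of spaces $\lambda\mapsto F(\lambda)$ is the space of natural families of maps $|\Lambda_{\le\lambda}|\to F(\lambda)$. It is invariant under objectwise weak equivalence and commutes with homotopy pullbacks. If $\dim|\Lambda|\le d$ and $F\to F'$ is objectwise $d$-connected, then $\holim F\to\holim F'$ is surjective on $\pi_0$. (The diagram $|\Lambda_{\le\lambda}|$ has one free cell for each chain, and one lifts cell by cell.) For diagrams of spectra, the homotopy limit commutes with $\Omega^\infty$ and, since $\Lambda$ is finite, with localization at a prime.

(H2) \cite{Seg74,BF78} For a finite set $I$, let $\cV(I)$ be the following topological groupoid. Its objects are the functions $g:[b]\to I$, $b\ge0$. A morphism from $g$ to $g'$ is a unitary matrix $v$ such that $v_{ij}=0$ unless $g'(i)=g(j)$. A map $I\to I'$ acts by composition on objects and by inclusion on morphisms. Each morphism space is naturally weakly equivalent to the space of paths between the corresponding points of the classifying space $B\cV(I)$. These classifying spaces are the values of Segal's $\Gamma$-space for $ku$. Thus, after replacing functors by objectwise weakly equivalent ones, there is a map
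\[
B\cV(I)\longrightarrow\Omega^\infty(ku\wedge I_+),
\]
natural in $I$, which is equivalent to the $I$-fold power of the standard map $\coprod_bBU(b)\to\bZ\times BU$.

(H3) \cite[Lecture 4]{Ada69} For each prime $p$, the localization $ku_{(p)}$ has a summand $\ell$ with the same $\pi_0$, whose homotopy groups are $\bZ_{(p)}$ in the nonnegative degrees divisible by $2p-2$ and zero otherwise.

(H4) \cite{Car55,Koc82} For $i>0$ the group $H_i(H\bZ;\bZ)$ is finite and has no element of order $p^2$. Hence $H^i(H\bZ;\bZ_{(p)})$ is annihilated by $p$ for $i>0$.
\smallskip

The next lemma is a dual form of the integrality theorem of \cite{Ada61}. We include its short proof.

\begin{lem}\label{lem:degree}
For each prime $p$ there is a map $H\bZ\to ku[0,d]_{(p)}$ that sends $1\in\pi_0H\bZ$ to $p^{\lfloor d/(2p-2)\rfloor}\in\bZ_{(p)}$.
\end{lem}

\begin{proof}
By (H3) it suffices to map into $\ell[0,d]$. The Postnikov tower of this spectrum begins with $H\bZ_{(p)}$ and has $\lfloor d/(2p-2)\rfloor$ further stages. Start with the canonical map $H\bZ\to H\bZ_{(p)}$. The obstruction to lifting a map one stage depends additively on the map and lies in $H^i(H\bZ;\bZ_{(p)})$ for some $i>0$. By (H4), $p$ times the map lifts. Repeat this at each stage.
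\end{proof}

\begin{prop}\label{prop:poset}
Let $\Lambda$ be a finite poset with $\dim|\Lambda|\le d$. Let $\cP(\lambda)$, $\lambda\in\Lambda$, be balanced partitions of the $2n$ symbols such that $\cP(\lambda)$ refines $\cP(\lambda')$ when $\lambda\le\lambda'$. If $m_d$ divides $N$, then there is a continuous $u:|\Lambda|\to U(nN)$ that carries $|\Lambda_{\le\lambda}|$ into $\cU_N(\cP(\lambda))$ for every $\lambda$.
\end{prop}

\begin{proof}
By (H1), the assertion is that $\holim_\lambda\cU_N(\cP(\lambda))$ is not empty.

Regard $\cP(\lambda)$ as the finite set of its blocks, so that $\cP$ is a diagram of finite sets. Let $r,c:[n]\to\cP(\lambda)$ send $i$ to the blocks containing $r_i$ and $c_i$, respectively. These maps are natural in $\lambda$. For a spectrum $Q$ put
\[
Q\langle\cP\rangle=\holim_\lambda\,Q\wedge\cP(\lambda)_+.
\]
Then $r$ and $c$ induce homomorphisms from $\pi_0(Q\wedge[n]_+)=(\pi_0Q)^n$ to $\pi_0Q\langle\cP\rangle$, and we define
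\[
\eta_Q:\pi_0Q\to\pi_0Q\langle\cP\rangle,\qquad\eta_Q(x)=r_*(x,\dots,x)-c_*(x,\dots,x).
\]
This homomorphism is natural in $Q$.

If $Q=H\bZ$, then $\pi_0Q\langle\cP\rangle$ is the ordinary limit of the free abelian groups on the sets $\cP(\lambda)$. The coefficient of a block in $\eta_{H\bZ}(1)$ is its number of rows minus its number of columns. So $\eta_{H\bZ}=0$. From now on let $Q=ku[0,d]$. By Lemma \ref{lem:degree} and naturality, $\eta_Q(N)$ vanishes in $\pi_0Q\langle\cP\rangle\otimes\bZ_{(p)}$ for every $p$. Hence $\eta_Q(N)=0$.

Let $g:[nN]\to[n]$ be the nondecreasing function that takes each value $N$ times. The space $\cU_N(\cP(\lambda))$ is exactly the space of morphisms from $c\circ g$ to $r\circ g$ in $\cV(\cP(\lambda))$. Let $F(\lambda)$ be the space of paths between the images of these two objects in $\Omega^\infty(Q\wedge\cP(\lambda)_+)$. By (H2) we have a map of diagrams
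\begin{equation}\label{eq:compare}
\cU_N(\cP(\lambda))\longrightarrow F(\lambda).
\end{equation}
The class of $g$ in $(\pi_0Q)^n=\bZ^n$ is $(N,\dots,N)$. So $\holim F$ is the space of paths between two points of $\Omega^\infty Q\langle\cP\rangle$ whose classes differ by $\eta_Q(N)$. It is therefore not empty.

On $\pi_i$, the map \eqref{eq:compare} is a product of maps $\pi_iU(b)\to\pi_{i+1}ku\to\pi_{i+1}Q$ with $b\ge N$. The first arrow is bijective for $i<2b$, and $2b\ge2m_d\ge2^{\lfloor d/2\rfloor+1}\ge d$. The second is bijective for $i<d$, and its target is zero for $i=d$. Thus \eqref{eq:compare} is objectwise $d$-connected, and (H1) completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:simplex}(1)]
Let $\Lambda$ be the poset of faces of $\Pi_n^{(d)}$, with $\cP(\Sigma)=\cP_\Sigma$. Then $|\Lambda|$ is the barycentric subdivision of $\Pi_n^{(d)}$ and $|\Lambda_{\le\Sigma}|$ is the face $\Sigma$. So the map given by Proposition \ref{prop:poset} is admissible.

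For $n=d+1$, take instead for $\Lambda$ the poset of all balanced partitions. A balanced partition has between $1$ and $n$ blocks, so $\dim|\Lambda|\le d$. The order preserving map $\Sigma\mapsto\cP_\Sigma$ induces a map $\Pi_n\to|\Lambda|$ that carries each face $\Sigma$ into $|\Lambda_{\le\cP_\Sigma}|$. Its composite with the map of Proposition \ref{prop:poset} is admissible.
\end{proof}

We turn to part (2). Fix a prime $p$ and an integer $k\ge1$. Let $q:S^{2k+1}\to Z$ be the quotient map for the scalar action of the $p$th roots of unity, so that $Z$ is a lens space. Let $V$ be the flat bundle over $Z$ with fibers $\ell^2(q^{-1}(z))$. We shall build two \emph{trivial} coverings of $Z$ and identify their sheets locally in such a way that the identifications remember $V$.

The following notation will be convenient. If $\Omega\to Z$ is a finite covering, then $\mathfrak M=C(\Omega\times_Z\Omega)$, with matrix multiplication in each fiber, is the endomorphism algebra of the bundle with fibers $\ell^2(\Omega_z)$. So $K_0(\mathfrak M)=K^0(Z)$. A clopen set $\Omega_1\subseteq\Omega$ determines a diagonal projection, whose $K_0$-class we denote by $[\Omega_1]$. If $G\subseteq\Omega\times_Z\Omega$ is open and is an equivalence relation on an open subset of $\Omega$, then the functions that vanish off $G$ form a $C^*$-subalgebra $C^*(G)$ of $\mathfrak M$.

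We use two standard properties of these algebras \cite{Ren80}. First, if $W$ is open and is a union of $G$-classes, then $C^*(G|_W)$ is an ideal, and restriction of functions identifies the quotient with $C_0(G\setminus G|_W)$, with the same product. Second, if a compact open set meets every $G$-class, then its projection is full, so the inclusion of its corner is an isomorphism on $K$-theory \cite{Bro77}.

\begin{prop}\label{prop:lens}
If $\Pi_n^{(2k+1)}$ carries an admissible map of multiplicity $N$ for every $n$, then $N([V]-p)=0$ in $K^0(Z)$.
\end{prop}

\begin{proof}
Choose closed sets $Z_1,\dots,Z_L$ that cover $Z$, and open sets $U_l\supseteq Z_l$ over which $q$ has disjoint sections $\theta_{l,1},\dots,\theta_{l,p}$. Let $\Omega$ be the disjoint union of copies $S_0,\dots,S_L$ of the sphere and copies
\[
R_{l,j}\quad(0\le l\le L),\qquad C_{l,j}\quad(1\le l\le L+1),\qquad j\in[p],
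\]
of $Z$. We write $S_l(x)$, $R_{l,j}(z)$ and $C_{l,j}(z)$ for the points of these copies. Let $R$ be the union of all the $R_{l,j}$, let $C$ be the union of all the $C_{l,j}$, and put $R_0=\bigcup_jR_{0,j}$. For $1\le l\le L$, $j\in[p]$ and $z=q(x)$, consider the identifications
\begin{enumerate}
\item[(a)] $S_{l-1}(x)\sim S_l(x)$ and $C_{l,j}(z)\sim R_{l,j}(z)$, if $z\notin Z_l$;
\item[(b)] $C_{l,j}(z)\sim S_{l-1}(\theta_{l,j}(z))$ and $R_{l,j}(z)\sim S_l(\theta_{l,j}(z))$, if $z\in U_l$;
\item[(c)] $C_{L+1,j}(z)\sim S_L(x)$;
\item[(d)] $R_{0,j}(z)\sim S_0(x)$.
\end{enumerate}
Let $G$ be the equivalence relation on $\Omega$ generated by (a)--(d), and let $G'$ be the one on $\Omega\setminus R_0$ generated by (a)--(c). Each identification persists in a neighborhood of $z$, so $G$ and $G'$ are open in $\Omega\times_Z\Omega$.

\emph{Step 1: $N[R]=N[C]$ in $K_0(C^*(G))$.} Both $R$ and $C$ consist of $n=p(L+1)$ copies of $Z$. Number them $R^1,\dots,R^n$ and $C^1,\dots,C^n$, and consider the open sets
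\[
O_\alpha=\{z\mid(R^i(z),C^{\alpha(i)}(z))\in G\text{ for all }i\},\qquad\alpha\in\fS_n.
\]
They cover $Z$. Indeed, given $z$, let $l_1<\dots<l_h$ be the indices with $z\in Z_l$, and put $l_0=0$ and $l_{h+1}=L+1$. For any other $l$, match $R_{l,j}(z)$ with $C_{l,j}(z)$ by (a). For $0\le i\le h$, rule (a) identifies the fibers over $z$ of the spheres $S_l$ with $l_i\le l<l_{i+1}$. So (b), (c) and (d) allow us to match the $p$ points $R_{l_i,j}(z)$ with the $p$ points $C_{l_{i+1},j}(z)$, in some order.

Since $\dim Z=2k+1$, Lemma \ref{lem:pullback}(1) gives a continuous $v:Z\to U(nN)$ whose $(i,j)$ entry vanishes at $z$ unless $(R^i(z),C^j(z))\in G$. This is a partial isometry in $M_N(C^*(G))$ from $N$ copies of the projection of $C$ to $N$ copies of the projection of $R$.

\emph{Step 2: distinct points of $S_0$ are not $G'$-equivalent.} Fix $z$, and choose $l$ with $z\in Z_l$. Consider the set of points over $z$ consisting of the $S_i(x)$ with $i<l$, the $C_{i,j}(z)$ with $i\le l$ and $z\in U_i$, and the $R_{i,j}(z)$ with $1\le i<l$ and $z\in U_i$. Color $S_i(x)$ by $x$, and color $C_{i,j}(z)$ and $R_{i,j}(z)$ by $\theta_{i,j}(z)$. Rule (a) is not available for the index $l$, and rule (c) involves no point of the set. The remaining instances of (a) and (b) preserve both the set and the colors. Distinct points of $S_0$ have distinct colors, which proves the assertion.

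\emph{Step 3: comparison of two extensions.} Let $W$ be the $G$-saturation of $S_0$. It is open and contains $R_0$. Rule (d) only joins $R_0$ to $S_0$. Hence $W'=W\setminus R_0$ is the $G'$-saturation of $S_0$, and $G$ and $G'$ coincide on $\Omega\setminus W$. With $J=C^*(G|_W)$ and $J'=C^*(G'|_{W'})$, the inclusions therefore give a commutative diagram with exact rows and a common quotient $\mathfrak Q$:
\[
\begin{array}{ccccccccc}
0&\to&J'&\to&C^*(G')&\to&\mathfrak Q&\to&0\\
&&\downarrow&&\downarrow&&\|&&\\
0&\to&J&\to&C^*(G)&\to&\mathfrak Q&\to&0.
\end{array}
\]
The projection of $S_0$ is full in $J'$, and by Step 2 its corner is $C(S^{2k+1})$. Since the sphere has odd dimension, $K_0(J')$ is generated by $[S_0]$.

By Step 1, the classes
\[
\xi=N[R_0]\in K_0(J)\quad\text{and}\quad\xi'=N([C]-[R\setminus R_0])\in K_0(C^*(G'))
\]
have the same image in $K_0(C^*(G))$. So $\xi'$ vanishes in $K_0(\mathfrak Q)$ and comes from some $\xi_1\in K_0(J')$. The difference between $\xi$ and the image of $\xi_1$ in $K_0(J)$ vanishes in $K_0(C^*(G))$, so it lies in the range of the index map $K_1(\mathfrak Q)\to K_0(J)$. By naturality, that map factors through $K_0(J')$. Hence $\xi$ comes from $K_0(J')$; that is, $N[R_0]=b[S_0]$ in $K_0(J)$ for some integer $b$.

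Mapping this equation to $K_0(\mathfrak M)=K^0(Z)$ gives $Np=b[V]$. Comparing ranks, we find that $b=N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:simplex}(2)]
We may assume that $k=\lfloor d/2\rfloor\ge1$. Fix a prime $p$ and an integer $M>k$ that is not divisible by $p$. The direct sum of $M$ copies of an admissible map of multiplicity $N$ on $\Pi_n^{(2k)}$ is admissible of multiplicity $MN$. It carries the boundary of a $(2k+1)$-dimensional face $\Sigma$ into $\cU_{MN}(\Sigma)$, which is a product of groups $U(b)$ with $b>k$. For these, $\pi_{2k}U(b)=0$ by Bott periodicity. So the map extends to an admissible map on $\Pi_n^{(2k+1)}$. This holds for every $n$, and Proposition \ref{prop:lens} gives $MN([V]-p)=0$.

By \cite[Section 2.7]{Ati67},
\[
K^0(Z)=\bZ[t]/\bigl(t^p-1,\ (t-1)^{k+1}\bigr),
\]
where $t$ is the class of the line bundle associated with the standard character of the group of $p$th roots of unity. The bundle $V$ is associated with the regular representation, so $[V]=1+t+\dots+t^{p-1}$. Substitute a primitive $p$th root of unity $\zeta$ for $t$. We find that $(\zeta-1)^{k+1}$ divides $MNp$ in $\bZ[\zeta]$. In this ring $\zeta-1$ is prime, and $p$ is a unit times $(\zeta-1)^{p-1}$. So if $p^a$ is the largest power of $p$ dividing $N$, then $(p-1)(a+1)\ge k+1$. Therefore
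\[
a\ge\lfloor k/(p-1)\rfloor=\lfloor d/(2p-2)\rfloor.
\]
Since $p$ was arbitrary, $m_d$ divides $N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Theorem \ref{thm:simplex}(1) and Lemma \ref{lem:pullback}(2) show that (1) implies (2). Applied to the whole simplex $\Pi_n$, they also give the final assertion. Clearly (2) implies (3). Suppose that (3) holds. If $d=0$, then $m_d=1$. If $d\ge1$, then Theorem \ref{thm:universal} gives an admissible map of multiplicity $N$ on $\Pi_n^{(d)}$ for every $n\ge2$, and the case $n=1$ is trivial. Theorem \ref{thm:simplex}(2) now gives (1).
\end{proof}

We end by returning to the smallest case in which the conjecture fails.

\begin{example}
Since $m_3=2$, two systems of four maps, on spaces of any dimension, are piecewise conjugate if and only if $\cA(X,2\sigma)$ and $\cA(Y,2\tau)$ are completely isometrically isomorphic. For the pair given by Theorem \ref{thm:universal} with $n=4$ and $d=2$, Theorem \ref{thm:parity} then shows that $\cA(X,N\sigma)\cong\cA(X,N\tau)$ exactly when $N$ is even. Thus the least multiplicity that serves for all systems of $n$ maps is $1$ for $n\le3$ and $2$ for $n=4$. For $n\ge5$ it is at most $m_{n-1}$, but we have not determined it: the sharpness in Theorem \ref{thm:main} concerns a fixed dimension and an unrestricted number of maps.
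\end{example}

\end{document}
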